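\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[breaklinks=true]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\bp{\mathbb{P}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Positivity preservers in effective dimension]{Entrywise positivity preservers in effective dimension,\\ factor width of Hadamard powers,\\ and a dichotomy for Schur ideals}
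\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By theorems of Schoenberg and Rudin [\textit{Duke Math.\ J.}\ 1942, 1959], only power series with non-negative coefficients preserve positive semidefiniteness when applied entrywise in all dimensions. In a fixed dimension $n$ there are many more preservers. These were studied by Loewner and Horn [\textit{Trans.\ Amer.\ Math.\ Soc.}\ 1969], and were recently classified on positive intervals by Bouthat and Guillot.

We show that the fixed-dimension theory applies to matrices of every size. There is an absolute constant $C$ such that each preserver in dimension $n$ also preserves positivity on every matrix whose correlation matrix has largest eigenvalue at most $n/C$ (Theorem~A). No regularity, zero pattern, or lower bound on the spectrum is assumed, and the linear dependence on $n$ is optimal. In particular, the FitzGerald--Horn critical exponent of the correlation matrices of norm at most $\kappa$ is of order $\kappa$. The proof rests on an exact decomposition (Theorem~B): a Hadamard power of order $O(\kappa)$ of such a matrix is a sum of positive semidefinite matrices, each supported on $O(\kappa)$ indices.

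We also prove a converse (Theorem~C). On any class of positive semidefinite matrices closed under Schur multiplication, either all preservers of some fixed dimension act, or no non-integer power and no power series with a negative coefficient does. The first alternative holds exactly when some Hadamard power of the correlation matrices in the class is uniformly bounded in norm.
\end{abstract}

\maketitle

\section{Introduction and main results}

Recent work on entrywise positivity preservers in fixed dimension \cite{BGKP,BG,Khare,KT} has produced many functions that work for $n \times n$ matrices and fail for larger ones. One motivation for that work is covariance estimation, where the matrices are very large but their correlations are usually assumed to be controlled. We ask on which classes of large matrices the fixed-dimension preservers continue to work. Theorem~\ref{Tmain} shows that the size of a matrix can be replaced by an effective dimension, which is at most the norm of its correlation matrix. It is deduced from a decomposition of Hadamard powers, Theorem~\ref{Twidth}. Theorem~\ref{Tideal} then answers the question for all classes closed under Schur multiplication.

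\subsection{Entrywise maps and positivity: notation and background}

Throughout, a \textit{domain} is an interval $I$ of the form $(0,\rho)$, $[0,\rho)$ or $(-\rho,\rho)$, with $0 < \rho \leq \infty$. We write $\bp_n(I)$ for the set of positive semidefinite $n \times n$ matrices with entries in $I$, and $\preceq$ for the Loewner order. The entrywise product and powers are denoted by $A \circ B$ and $A^{\circ m}$, and $f[A] := (f(A_{ab}))$. A function $f : I \to \R$ \textit{preserves positivity} on a set of matrices if $f[A] \succeq 0$ for every $A$ in the set. A preserver on $\bp_n(I)$ is also one on $\bp_{n'}(I)$ for $n' \leq n$, as one sees by repeating rows and columns.

By the Schur product theorem, convergent power series with non-negative coefficients preserve positivity in all dimensions. Schoenberg~\cite{Schoenberg} and Rudin~\cite{Rudin} proved the converse on $(-1,1)$. To obtain other preservers, one has to restrict the matrices.

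\subsection{Fixed dimension and its variants}

The first restriction to be studied was on the size. Loewner and Horn~\cite{Horn} showed that a smooth preserver on $\bp_n((0,\infty))$ satisfies $f, f', \dots, f^{(n-1)} \geq 0$, and Khare~\cite{Khare} proved a pointwise master theorem containing the known variants of this condition. For powers, the condition is also sufficient:

\begin{theorem}[FitzGerald--Horn \cite{FH}]\label{TFH}
Let $n \geq 2$ and $\alpha > 0$. Then $x^\alpha$ preserves positivity on $\bp_n([0,\infty))$ if and only if $\alpha$ is an integer or $\alpha \geq n-2$.
\end{theorem}

Belton, Guillot, Khare and Putinar~\cite{BGKP} showed that for every $n$, some polynomial with a negative coefficient preserves positivity on $\bp_n([0,1))$. Khare and Tao~\cite{KT} determined the possible sign patterns. Very recently, Bouthat and Guillot classified all preservers on positive intervals. We record the parts of their work that concern us.

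\begin{theorem}[{Bouthat--Guillot \cite[Theorems 1.1 and 3.2, Remark 4.2]{BG}}]\label{TBG}
Let $n \geq 2$, $I = (0,\rho)$, and $f : I \to \R$.
\begin{enumerate}
\item If $f$ preserves positivity on $\bp_n(I)$, then $f \in C^{2n-4}(I)$.
\item Suppose $f \in C^{2n-2}(I)$. Then $f$ preserves positivity on $\bp_n(I)$ if and only if
\begin{equation}\label{EBG}
f, f', \dots, f^{(n-1)} \geq 0 \quad \text{and} \quad \bigl( (x \tfrac{d}{dx})^{i+j} f \bigr)_{i,j=0}^{n-1} \succeq 0 \quad \text{on } I.
\end{equation}
In that case, $f'$ preserves positivity on $\bp_{n-1}(I)$.
\end{enumerate}
\end{theorem}

The conditions in both theorems become more restrictive as $n$ grows. Results that hold uniformly in the size have been obtained by prescribing zeros. Guillot, Khare and Rajaratnam classified the preservers vanishing at the origin for trees~\cite{GKR-sparse}, and the power preservers for chordal graphs~\cite{GKR-crit}. Bouthat and Guillot~\cite{BG-graphs} bounded the critical exponent of a graph by its treewidth, by $3$ if it is planar, and by $2$ if it is triangle-free. For a matrix without zero entries, these results give nothing beyond the fixed-dimension theory.

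\subsection{The main theorems}

We measure the size of a matrix as follows.

\begin{definition}\label{Ddim}
Let $A$ be a real or complex positive semidefinite $N \times N$ matrix. Its \textit{correlation matrix} $B$ has entries $B_{ab} := A_{ab}/\sqrt{A_{aa}A_{bb}}$, with $B_{ab} := \delta_{ab}$ if the denominator vanishes. Define
\[
\kappa(A) := \max_a \sum_b |B_{ab}|^2, \qquad d(A) := \min_{p = 1, 2, \dots} p \, \kappa(A^{\circ p}).
\]
We call $d(A)$ the \textit{effective dimension} of $A$.
\end{definition}

Since $\sum_b |B_{ab}|^2 = (B^2)_{aa}$, we have
\begin{equation}\label{Echain}
1 \leq d(A) \leq \kappa(A) \leq \lambda_{\max}(B) \leq N.
\end{equation}
Our first main result says that, up to a constant factor, $d(A)$ can take the place of $N$.

\begin{utheorem}[Transference theorem]\label{Tmain}
There is an absolute constant $C$ with the following property. Let $I$ be a domain, and let $f : I \to \R$ preserve positivity on $\bp_n(I)$. Then $f[A] \succeq 0$ for all $N \geq 1$ and all $A \in \bp_N(I)$ with $d(A) \leq n/C$.

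In particular, $f[A] \succeq 0$ whenever the correlation matrix of $A$ has largest eigenvalue at most $n/C$.
\end{utheorem}

For powers we obtain a dimension-free form of Theorem~\ref{TFH}, which also covers complex matrices.

\begin{cor}\label{Cpowers}
Let $A$ be a complex positive semidefinite matrix of any size, and let $\alpha \geq C \, d(A)$. Then the matrices $(|A_{ab}|^\alpha)$ and $(A_{ab}|A_{ab}|^{\alpha-1})$ are positive semidefinite.
\end{cor}

We give examples in Section~\ref{Sfurther}. Three features of Theorem~\ref{Tmain} can be noted now.
\begin{enumerate}
\item It applies to every preserver, including those on $(-\rho,\rho)$, which Theorem~\ref{TBG} does not classify.

\item It is optimal up to the value of $C$, since the matrices with $d(A) \leq n$ include all $n \times n$ matrices. Thus, for a smooth function on $(0,\rho)$ to preserve positivity on the matrices with $d(A) \leq \kappa$, the inequalities~\eqref{EBG} are necessary with $n = \lfloor \kappa \rfloor$ and sufficient with $n = \lceil C\kappa \rceil$. We do not determine the best constant; Proposition~\ref{Plower} shows that it is at least $2$.

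\item The matrix $A$ may be singular, and its correlations may be arbitrarily close to $1$. Then $f[A]$ can have arbitrarily small eigenvalues, so its positivity does not follow from diagonal dominance or from discarding small entries.
\end{enumerate}

The proof of Theorem~\ref{Tmain} uses a structural property of Hadamard powers, which is our second main result. Say that a matrix is \textit{supported} on a set $S$ of indices if it vanishes outside $S \times S$. Following~\cite{BCPT}, a matrix has \textit{factor width} at most $r$ if it is a sum of positive semidefinite matrices, each supported on at most $r$ indices.

\begin{utheorem}\label{Twidth}
For every $\tau \in (0,1)$ there is a constant $C_\tau$ with the following property. Let $A$ be a complex positive semidefinite matrix with correlation matrix $B$, and for each index $v$ let $S_v := \{ a : |B_{av}|^2 > \tau \}$. Then for every integer $m \geq C_\tau \kappa(A)$,
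\[
(A \circ \overline{A})^{\circ m} = \sum_{v,w} Q_{vw},
\]
where $Q_{vw}$ is real, positive semidefinite, and supported on $S_v \cup S_w$. In particular, $(A \circ \overline{A})^{\circ m}$ has factor width at most $2\kappa(A)/\tau$.
\end{utheorem}

Our third result shows that bounded effective dimension is also necessary. A \textit{Schur ideal} is a class $\cC$ of real positive semidefinite matrices, of possibly different sizes, such that $A \circ X \in \cC$ whenever $A \in \cC$ and $X$ is a real positive semidefinite matrix of the same size. Examples include $\bp_n(\R)$, the matrices with zeros prescribed by a family of graphs, and the matrices whose correlation matrices have norm at most $\kappa$. Let $\cC(I)$ consist of the members of $\cC$ with entries in $I$.

\begin{utheorem}[Dichotomy for Schur ideals]\label{Tideal}
The following are equivalent for a Schur ideal $\cC$.
\begin{enumerate}
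\item The effective dimension is bounded on $\cC$.
\item There are integers $m, r \geq 1$ such that $A^{\circ m}$ has factor width at most $r$ for all $A \in \cC$.
\item There is an integer $n$ such that, for every domain $I$, every positivity preserver on $\bp_n(I)$ preserves positivity on $\cC(I)$.
\item For some non-integer $\alpha > 0$, the function $x^\alpha$ preserves positivity on $\cC([0,\infty))$.
\item For some $\rho > 0$, there is a smooth positivity preserver $f$ on $\cC([0,\rho))$ with $f^{(j)}(0) < 0$ for some $j \geq 0$.
\end{enumerate}
\end{utheorem}

So either $\cC$ admits all preservers of some fixed dimension, or the only power series preserving positivity on $\cC$ are those in Schoenberg's theorem.

We end this section by comparing Theorem~\ref{Twidth} with the closest earlier work.
\begin{enumerate}
\item Johnston, Moein and Plosker~\cite{JMP} showed that if a positive semidefinite matrix has positive definite $2 \times 2$ principal submatrices, then its large Hadamard powers have factor width at most $2$. The exponent needed for this is unbounded as a correlation approaches $1$.

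\item Johnston, Lovitz, Russo and Sikora~\cite{JLRS1,JLRS2} identified the factor width of a Gram matrix with the length of the shortest list to which the corresponding quantum states can be narrowed down without error, and studied how many copies of the state this takes. In their language, Theorem~\ref{Twidth} says that for real states, $O(\kappa(A))$ copies give a list of length $O(\kappa(A))$, however many states there are and however close together they lie.

\item Montanaro~\cite{Montanaro} showed that well-separated pure states can be identified, with small probability of error, from a number of copies nearly linear in the norm of their Gram matrix. His scheme produces candidates with the square-root measurement and then tests them. Our Sections~\ref{Slists} and~\ref{Sapprox} have the same two stages. Our main task is to dispense with both the separation and the error.
\end{enumerate}

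\section{Theorem~\ref{Twidth}: from bounded row sums, to lists, to an exact decomposition}\label{S2}

In this section we prove Theorem~\ref{Twidth}. We first construct a decomposition with an exponentially small error, and then absorb the error. The absorption is possible because the error is measured in a local norm, which remains meaningful when the matrix is nearly singular.

Let $M := B \circ \overline{B}$, an $N \times N$ matrix. It differs from $A \circ \overline{A}$ by multiplication on both sides by a diagonal matrix, so it suffices to decompose the powers of $M$. Set
\[
k := \lceil \kappa(A)/\tau \rceil.
\]
Then $M$ is a real correlation matrix with non-negative entries and row sums at most $\kappa(A) \leq k$. Moreover, $|S_v| \leq \kappa(A)/\tau \leq k$ for all $v$.

Let $H := \R^N$, with standard basis $(e_b)$, and let $x_1, \dots, x_N \in H$ be the columns of $M^{1/2}$. These are unit vectors with $\ip{x_a}{x_b} = M_{ab}$. All Hilbert spaces below are real, and tensor products carry the Hilbert space norm.

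\subsection{A local norm}

Define
\[
\Psi(x) := \bigoplus_{j=0}^{k-1} x^{\otimes j}, \qquad R := \sum_{j=0}^{k-1} M^{\circ j}, \qquad |c|_R := (c^T R c)^{1/2} = \Bigl\| \sum_a c_a \Psi(x_a) \Bigr\|.
\]
Call a nonempty set $S$ of indices \textit{small} if $|S| \leq k$. For such a set, let $H_S$ and $K_S$ be the span and the convex hull of $\{ x_a : a \in S \}$.

Given a map $F$ from $H$ to a Hilbert space, let $\| F \|_S \in [0,\infty]$ be the least norm of a linear operator $L$ such that
\[
F(x_a) = L \Psi(x_a) \qquad \text{for all } a \in S.
\]
Equivalently, $\|F\|_S$ is the least $\beta$ such that the Gram matrix of $(F(x_a))_{a \in S}$ is at most $\beta^2 R$ on $S \times S$. If $F$ is smooth, we regard its derivative $D^j F(z)$ as a linear operator on $H_S^{\otimes j}$.

We will use the following description several times. The $j$th derivative of $z \mapsto z^{\otimes p}$ is a sum of at most $p^j$ \textit{insertion maps}. Each of these places its argument in $j$ of the $p$ tensor slots, and places $z$ in all the others.

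We also need an inequality of Vyb\'{\i}ral~\cite{Vybiral}: if $P$ is a complex positive semidefinite $s \times s$ matrix, and $\phi$ is the vector of its diagonal entries, then
\begin{equation}\label{Evybiral}
P \circ \overline{P} \succeq s^{-1} \phi \phi^T.
\end{equation}

\begin{lemma}\label{Llocal}
Let $S$ and $S'$ be small sets.
\begin{enumerate}
\item Suppose that $F$ is smooth, that $q \geq 1$, and that $\| D^j F(z) \| \leq \eta (qk)^j$ for all $z \in K_S$ and $0 \leq j < k$. Then $\|F\|_S \leq \eta (6q)^k$.

\item We have $\| F \otimes G \|_S \leq 24^k \|F\|_S \|G\|_S$. If $F$ and $G$ take values in the same space, then $\| \ip{F}{G} \|_S \leq 48^k \|F\|_S \|G\|_S$.

\item On $S \times S$, we have $R \preceq k^2 M^{\circ k}$.

\item Let $\mu := \max \{ M_{ab} : a \in S, \, b \in S' \}$. There is an operator $Y$ with $\|Y\| \leq 144^k \mu$ such that $M_{ab}^{2k} = \ip{\Psi(x_a)}{Y \Psi(x_b)}$ for all $a \in S$ and $b \in S'$.
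\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use the Newton form of Kergin interpolation~\cite{Kergin,Micchelli}. List the vectors $x_a$, $a \in S$, as $y_0, \dots, y_{s-1}$. Write
\[
\int_{[y_0, \dots, y_j]} G := \int_{t_i \geq 0, \ t_1 + \dots + t_j \leq 1} G \Bigl( y_0 + \sum_{i=1}^j t_i (y_i - y_0) \Bigr) \, dt.
\]
This is integration against a positive measure of mass $1/j!$ on $K_S$. The fundamental theorem of calculus gives
\[
\int_{[y_0, \dots, y_{j-1}, x]} G - \int_{[y_0, \dots, y_j]} G = \int_{[y_0, \dots, y_j, x]} DG(\cdot)(x - y_j).
\]
Apply this $s$ times, starting with $G = F$. The remainder contains the factor $(x - y_0) \otimes \cdots \otimes (x - y_{s-1})$, so for $x \in \{ y_0, \dots, y_{s-1} \}$ we obtain
\[
F(x) = \sum_{j=0}^{s-1} \Bigl( \int_{[y_0, \dots, y_j]} D^j F \Bigr) \bigl( (x - y_0) \otimes \cdots \otimes (x - y_{j-1}) \bigr).
\]
The last tensor expands into $2^j$ terms, each an isometric image of some $x^{\otimes i}$ with $i \leq j$. It therefore equals $J_j \Psi(x)$ for an operator $J_j$ into $H_S^{\otimes j}$ of norm at most $2^j$. Hence $F(x_a) = L_{F,S} \Psi(x_a)$ for $a \in S$, where
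\begin{equation}\label{Ekergin}
L_{F,S} := \sum_{j=0}^{s-1} \Bigl( \int_{[y_0, \dots, y_j]} D^j F \Bigr) J_j.
\end{equation}
Finally, $\| L_{F,S} \| \leq \eta \sum_{j<k} (2qk)^j/j! \leq \eta (2q)^k e^k \leq \eta (6q)^k$.

(2) The map $\Psi \otimes \Psi$ is a direct sum of $k^2$ maps $x \mapsto x^{\otimes p}$ with $p \leq 2k$. By~(1), each has local norm at most $12^k$. Thus $\| \Psi \otimes \Psi \|_S \leq k \, 12^k \leq 24^k$, which gives the first assertion. For the second, let $(u_i)$ be an orthonormal basis of the span of $\{ F(x_a) : a \in S \}$. Then $\ip{F}{G} = \ip{F \otimes G}{\sum_i u_i \otimes u_i}$ at the points $x_a$, $a \in S$, and $\| \sum_i u_i \otimes u_i \| \leq \sqrt{k} \leq 2^k$.

(3) Let $0 \leq j < k$. Apply~\eqref{Evybiral} to the restriction of $B^{\circ (k-j)}$ to $S \times S$, and take the Schur product with $M^{\circ j}$. This gives $M^{\circ k} \succeq k^{-1} M^{\circ j}$ on $S \times S$. Now sum over $j$.

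(4) Let $F(x) := x^{\otimes 2k}$ and $Y := L_{F,S}^* L_{F,S'}$. Fix $i, j < k$, $z \in K_S$ and $z' \in K_{S'}$. Given insertion maps from $D^i F(z)$ and $D^j F(z')$, there is a slot in which the first places $z$ and the second places $z'$. This slot contributes the scalar factor $\ip{z}{z'} \in [0,\mu]$. Hence
\[
\| D^i F(z)^* D^j F(z') \| \leq (2k)^{i+j} \mu,
\]
and~\eqref{Ekergin} yields $\|Y\| \leq \bigl( \sum_{j<k} (4k)^j/j! \bigr)^2 \mu \leq 144^k \mu$.
\end{proof}

\subsection{Lists of bounded length}\label{Slists}

The next lemma removes the dependence on $N$. The lists that it produces are exponentially long in $k$, which will be harmless.

\begin{lemma}\label{Llists}
There are sets of indices $L_1, \dots, L_N$, each of size at most $2^{40k}$, such that
\[
\sum_{b \, : \, a \notin L_b} \ip{x_a}{e_b}^2 \leq \frac12 \qquad \text{for all } a.
\]
\end{lemma}

\begin{proof}
Let $X := M^{1/2}$ and $U := \mathrm{Id} - M/k$. Then $0 \preceq U \preceq \mathrm{Id}$, and the absolute row sums of $U$ are at most $2$. Write $\sqrt{1-u} = 1 - \sum_{l \geq 1} \gamma_l u^l$. The coefficients $\gamma_l$ are positive, they sum to $1$, and $\sum_{l > p} \gamma_l = \binom{2p}{p} 4^{-p} \leq p^{-1/2}$. Therefore the matrix
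\[
X' := \sqrt{k} \Bigl( \mathrm{Id} - \sum_{l=1}^{16k} \gamma_l U^l \Bigr)
\]
satisfies $\| X - X' \| \leq 1/4$, and its absolute row sums are at most $\Lambda := \sqrt{k} \, 2^{16k+1}$.

Set $L_b := \{ a : |X_{ab}| \geq 1/(4\Lambda) \}$. The rows and columns of $X$ are unit vectors. Thus $|L_b| \leq 16 \Lambda^2 \leq 2^{40k}$, and by the Cauchy--Schwarz inequality,
\[
\sum_{b \, : \, a \notin L_b} X_{ab}^2 \leq \frac{1}{4\Lambda} \sum_b |X'_{ab}| + \sum_b |X_{ab}| \, |X_{ab} - X'_{ab}| \leq \frac14 + \frac14. \qedhere
\]
\end{proof}

Let $E_v$ denote the orthogonal projection onto the span of $\{ e_b : v \in L_b \}$. The lemma says that
\begin{equation}\label{Elists}
\sum_v E_v \preceq 2^{40k} \, \mathrm{Id}, \qquad \| (\mathrm{Id} - E_a) x_a \|^2 \leq \frac12 \quad \text{for all } a.
\end{equation}

\subsection{An approximate decomposition}\label{Sapprox}

We next select one member from a union of lists. We use a single family of random linear functionals to test all members at once, as in the method of classical shadows~\cite{HKP}.

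We first fix some constants, all depending only on $\tau$. Choose $\tau < \tau_0 < \tau_1 < 1$ with $\tau_1 \geq 0.98$, and choose $\sigma$ with $1 + 2\tau_0^2 < \sigma < 1 + 2\tau_1^2$. Let $\gamma$ be the standard Gaussian measure on $H$. For $|t| < 1/2$, define
\[
G_v(t) := \int_H e^{t (\ip{g}{x_v}^2 - \sigma)} g g^T \, d\gamma(g) = \frac{e^{-t\sigma}}{\sqrt{1-2t}} \Bigl( \mathrm{Id} + \frac{2t}{1-2t} x_v x_v^T \Bigr).
\]
For fixed $s$, we have
\[
\frac{e^{-t\sigma}}{\sqrt{1-2t}} \Bigl( 1 + \frac{2ts^2}{1-2t} \Bigr) = 1 + t(1 + 2s^2 - \sigma) + O(t^2).
\]
So we can fix a small $t > 0$ and a number $\theta \in [\sqrt{\tau_1}, 1)$ such that $\| G_v(\pm t) \| \leq 4$ and, whenever $\|z\| \leq 1$,
\begin{align}
0 \leq \ip{z}{x_v} \leq \tau_0 \quad &\Longrightarrow \quad \| G_v(t)^{1/2} z \| \leq \theta, \label{Efar} \\
\ip{z}{x_v} \geq \tau_1 \quad &\Longrightarrow \quad \| G_v(-t)^{1/2} z \| \leq \theta \ \text{ and } \ \| (\mathrm{Id} - E_v) z \| \leq \theta. \label{Enear}
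\end{align}
The last inequality follows from~\eqref{Elists}, because $\| z - x_v \| \leq 0.2$ and $2^{-1/2} + 0.2 < \theta$.

We also fix a smooth function $h : \R \to [0,1]$ such that
\begin{equation}\label{Ecutoff}
h = 0 \text{ on } (-\infty,\tau], \qquad h = 1 \text{ on } [\tau_0,\infty), \qquad |h^{(j)}| \leq (C_0 k)^j \quad (j \leq k),
\end{equation}
where $C_0$ depends only on $\tau$. This is Ehrenpreis's cutoff; see~\cite[Chapter~1]{Hormander}. To construct it, rescale a fixed smooth probability density on $[-1,1]$ by the factor $(\tau_0 - \tau)/(2k)$, and convolve $k$ copies of the result with the indicator function of $[(\tau + \tau_0)/2, \infty)$. Each of the $j$ derivatives can then be placed on a different copy.

Now let $q \geq 1$ be an integer, to be chosen at the end, and set $\nu := qk$. Call a quantity \textit{moderate} if it is at most $(C_1 q^{C_1})^k$, and \textit{negligible} if it is at most $(C_1 q^{C_1} \theta^q)^k$, for some $C_1$ depending only on $\tau$. The product of a moderate and a negligible quantity is negligible. Any given negligible quantity is at most $1/2$ once $q$ exceeds a threshold that depends only on $\tau$.

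Let $\Omega := \{ 1, \dots, N \}^\nu \times H^\nu$, equipped with the product of counting measure and $\gamma^{\otimes \nu}$. The formula
\[
(V\xi)(b_1, \dots, b_\nu, g_1, \dots, g_\nu) := \ip{\xi}{e_{b_1} \otimes \cdots \otimes e_{b_\nu} \otimes g_1 \otimes \cdots \otimes g_\nu}
\]
defines an isometry $V : H^{\otimes 2\nu} \to L^2(\Omega)$. Say that a point of $\Omega$ \textit{accepts} the index $v$ if
\[
v \in L_{b_1} \cup \cdots \cup L_{b_\nu} \qquad \text{and} \qquad \sum_{i=1}^\nu \ip{g_i}{x_v}^2 \geq \sigma \nu.
\]
Let $\Omega_v$ be the set of points whose smallest accepted index is $v$, and let $\Omega_0$ be the set of points that accept no index. These sets partition $\Omega$. For $z \in H$ and $1 \leq v \leq N$, define
\[
\Phi(z) := V z^{\otimes 2\nu}, \qquad \Phi_v(z) := h(\ip{z}{x_v}) \, 1_{\Omega_v} \Phi(z), \qquad \Theta := \Phi - \sum_{v=1}^N \Phi_v.
\]

\begin{prop}\label{Papprox}
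Uniformly over all small sets $S$, the quantity $\| \Phi \|_S$ is moderate and $\| \Theta \|_S$ is negligible.
\end{prop}

\begin{proof}
Lemma~\ref{Llocal}(1) gives $\| \Phi \|_S \leq (12q)^k$. To treat $\Theta$, write
\begin{equation}\label{Etheta}
\Theta(z) = 1_{\Omega_0} \Phi(z) + \sum_{v=1}^N \bigl( 1 - h(\ip{z}{x_v}) \bigr) 1_{\Omega_v} \Phi(z).
\end{equation}
Fix $z \in K_S$ and $j < k$, and let $D_j$ be the $j$th derivative of $x \mapsto x^{\otimes 2\nu}$ at $z$. Its range lies in $H_S^{\otimes 2\nu}$. Suppose that $A_1, \dots, A_{2\nu}$ are operators on $H$ of norm at most $2$, that $\| A_i z \| \leq 1$ for all $i$, and that $\| A_i z \| \leq \theta$ for at least $\nu$ values of $i$. Expanding $D_j$ into insertion maps gives
\begin{equation}\label{Etensor}
\| (A_1 \otimes \cdots \otimes A_{2\nu}) D_j \| \leq (4\nu)^j \theta^{\nu - k}.
\end{equation}

Let $T_v := V^* 1_{\Omega_v} V$ for $0 \leq v \leq N$, so that $\| 1_{\Omega_v} V \xi \|^2 = \ip{T_v \xi}{\xi}$. Write $Z_v := \sum_i (\ip{g_i}{x_v}^2 - \sigma)$. For all indices $v, a \geq 1$, we have
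\[
1_{\Omega_v} \leq \# \{ i : v \in L_{b_i} \} \, e^{t Z_v}, \qquad 1_{\Omega_0} \leq 1_{\{ a \notin L_{b_1} \cup \cdots \cup L_{b_\nu} \}} + e^{-t Z_a}.
\]
Integrating these inequalities gives
\begin{align}
T_v &\preceq \Bigl( \sum_{i=1}^\nu E_v^{(i)} \Bigr) \otimes G_v(t)^{\otimes \nu}, \label{ETv} \\
T_0 &\preceq (\mathrm{Id} - E_a)^{\otimes \nu} \otimes \mathrm{Id} + \mathrm{Id} \otimes G_a(-t)^{\otimes \nu}, \label{ET0}
\end{align}
where $E_v^{(i)}$ denotes $E_v$ acting in the $i$th slot of $H^{\otimes \nu}$.

Consider the first term of~\eqref{Etheta}. If $\ip{z}{x_a} \geq \tau_1$ for some $a \in S$, then we apply~\eqref{Etensor} to the two summands in~\eqref{ET0}, using~\eqref{Enear}. Otherwise $\|z\|^2 < \tau_1 \leq \theta^2$, since $z$ is a convex combination of the $x_a$ with $a \in S$. We then apply~\eqref{Etensor} with all $A_i = \mathrm{Id}$. In both cases,
\[
\| D^j (1_{\Omega_0} \Phi)(z) \| \leq 2 (4\nu)^j \theta^{\nu - k}.
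\]

Next consider the $v$th summand of~\eqref{Etheta}. If $\ip{z}{x_v} > \tau_0$, then it vanishes near $z$. Otherwise~\eqref{Efar} applies, since $M$ has non-negative entries. Let $\Pi$ be the orthogonal projection onto $H_S$, and set $\pi_v := \operatorname{tr}(\Pi E_v)$. Then $\Pi E_v \Pi \preceq \pi_v \Pi$, and $\sum_v \pi_v \leq k \, 2^{40k}$ by~\eqref{Elists}. By~\eqref{ETv}, as quadratic forms on $H_S^{\otimes 2\nu}$,
\[
T_v \preceq \nu \pi_v \, \mathrm{Id} \otimes G_v(t)^{\otimes \nu}.
\]
Hence~\eqref{Etensor} gives $\| D^i (1_{\Omega_v} \Phi)(z) \| \leq \sqrt{\nu \pi_v} \, (4\nu)^i \theta^{\nu - k}$ for all $i < k$. By~\eqref{Ecutoff} and the Leibniz rule, the $j$th derivative of the $v$th summand has norm at most
\[
\sqrt{\nu \pi_v} \, (4\nu + C_0 k)^j \theta^{\nu - k}.
\]

The summands take values in mutually orthogonal subspaces of $L^2(\Omega)$. Therefore
\[
\| D^j \Theta(z) \| \leq \bigl( 2 + \sqrt{\nu k} \, 2^{20k} \bigr) \, \theta^{(q-1)k} \bigl( (4q + C_0) k \bigr)^j,
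\]
and Lemma~\ref{Llocal}(1) shows that $\| \Theta \|_S$ is negligible.
\end{proof}

\subsection{Absorbing the error}

\begin{proof}[Proof of Theorem~\ref{Twidth}]
Let $P_v$ be the Gram matrix of $\Phi_v(x_1), \dots, \Phi_v(x_N)$. By~\eqref{Ecutoff}, it is supported on $S_v$. Since the sets $\Omega_v$ are disjoint, $\sum_v P_v$ is the Gram matrix of the vectors $(\Phi - \Theta)(x_a)$. Hence
\begin{equation}\label{Eapprox}
M^{\circ 2\nu} = \sum_v P_v + \cE,
\end{equation}
where $\cE$ is the symmetric matrix with entries
\begin{equation}\label{Eerror}
\cE_{ab} = \ip{\Theta(x_a)}{\Phi(x_b)} + \ip{(\Phi - \Theta)(x_a)}{\Theta(x_b)}.
\end{equation}
We take the Schur product of~\eqref{Eapprox} with $M^{\circ 2k}$, and show that the main terms can then absorb the error.

\smallskip\noindent\textit{Step 1: A partition of unity.}
Let $\phi_v$ and $\varepsilon$ be the vectors of diagonal entries of $P_v$ and $\cE$. Then $\sum_v \phi_v = \mathbf{1} - \varepsilon$, where $\mathbf{1}$ is the all-ones vector. The entry $\varepsilon_a$ is the value at $x_a$ of the scalar function $\ip{\Theta}{2\Phi - \Theta}$. By Proposition~\ref{Papprox} and Lemma~\ref{Llocal}(2), the product of this function with $\Psi$ has negligible local norm on every small set. So if $q$ is large enough, then
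\begin{equation}\label{Emult}
| \varepsilon \circ c |_R \leq \tfrac12 |c|_R \qquad \text{for all vectors } c \text{ supported on a small set}.
\end{equation}
Taking $c = e_a$ shows that $|\varepsilon_a| \leq 1/2$. We can therefore define vectors $\psi_v$ by $(\psi_v)_a := (\phi_v)_a/(1 - \varepsilon_a)$. Each $\psi_v$ is supported on $S_v$, and $\sum_v \psi_v = \mathbf{1}$. By~\eqref{Emult}, for every $c \in \R^N$,
\[
| \phi_v \circ c |_R = | \psi_v \circ c - \varepsilon \circ \psi_v \circ c |_R \geq \tfrac12 | \psi_v \circ c |_R.
\]
In matrix form,
\begin{equation}\label{Epsi}
(\phi_v \phi_v^T) \circ R \succeq \tfrac14 R_v, \qquad \text{where } R_v := (\psi_v \psi_v^T) \circ R.
\end{equation}

\smallskip\noindent\textit{Step 2: A lower bound for the main terms.}
By Proposition~\ref{Papprox} and Lemma~\ref{Llocal}(3), there is a moderate $\beta > 0$, independent of $v$, such that on $S_v \times S_v$,
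\[
P_v \preceq \sum_w P_w \preceq \| \Phi - \Theta \|_{S_v}^2 R \preceq \beta M^{\circ k}.
\]
Take the Schur product with $P_v$, and apply~\eqref{Evybiral}:
\[
P_v \circ M^{\circ k} \succeq \beta^{-1} P_v \circ P_v \succeq (k\beta)^{-1} \phi_v \phi_v^T.
\]
Now take the Schur product with $M^{\circ k}$. By Lemma~\ref{Llocal}(3) and~\eqref{Epsi},
\begin{equation}\label{Elower}
P_v \circ M^{\circ 2k} \succeq \delta R_v, \qquad \text{where } \delta := (4k^3\beta)^{-1}.
\end{equation}
Both sides are supported on $S_v$, so this is an inequality between $N \times N$ matrices. Note that $1/\delta$ is moderate.

\smallskip\noindent\textit{Step 3: An upper bound for the error.}
Let $\cE' := \cE \circ M^{\circ 2k}$ and $\mu_{vw} := \max \{ M_{ab} : a \in S_v, \, b \in S_w \}$. Since $\{ w : b \in S_w \} = S_b$, we have
\begin{equation}\label{Emu}
\sum_w \mu_{vw} \leq \sum_{a \in S_v} \sum_b M_{ab} \, |S_b| \leq k^3.
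\end{equation}
Fix $v$ and $w$. By~\eqref{Eerror} and Proposition~\ref{Papprox}, there is an operator $Y'$ of negligible norm such that $\cE_{ab} = \ip{\Psi(x_a)}{Y' \Psi(x_b)}$ for $a \in S_v$ and $b \in S_w$. With $Y$ as in Lemma~\ref{Llocal}(4), it follows that
\[
\cE'_{ab} = \ip{\Psi(x_a) \otimes \Psi(x_a)}{(Y' \otimes Y)(\Psi(x_b) \otimes \Psi(x_b))}
\]
for these $a$ and $b$. By Lemma~\ref{Llocal}(2), there is therefore a negligible $\eta$, independent of $v$ and $w$, such that
\[
| (\psi_v \circ c)^T \cE' (\psi_w \circ c) | \leq \eta \, \mu_{vw} \, |\psi_v \circ c|_R \, |\psi_w \circ c|_R \qquad \text{for all } c \in \R^N.
\]
By the AM--GM inequality, the matrix
\[
Q'_{vw} := \tfrac12 (\psi_v \psi_w^T + \psi_w \psi_v^T) \circ \cE' + \tfrac12 \eta \, \mu_{vw} (R_v + R_w)
\]
is positive semidefinite. It is supported on $S_v \cup S_w$.

\smallskip\noindent\textit{Step 4: Conclusion.}
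Since $\sum_v \psi_v = \mathbf{1}$ and $\mu_{vw} = \mu_{wv}$, equation~\eqref{Eapprox} gives
\[
M^{\circ (2\nu + 2k)} = \sum_v \Bigl( P_v \circ M^{\circ 2k} - \eta \sum_w \mu_{vw} R_v \Bigr) + \sum_{v,w} Q'_{vw}.
\]
The quantity $k^3 \eta/\delta$ is negligible. Choose $q$, depending only on $\tau$, so that this quantity is at most $1$ and~\eqref{Emult} holds. By~\eqref{Elower} and~\eqref{Emu}, the $v$th term in the first sum is then positive semidefinite, and it is supported on $S_v$.

This proves the theorem for the exponent $2(q+1)k$, which is at most $4(q+1)\kappa(A)/\tau$. Taking Schur products with powers of $M$ gives all larger exponents.
\end{proof}

\section{Theorems~\ref{Tmain} and~\ref{Tideal}: examples, sharpness, and proofs}\label{Sfurther}

We now return to entrywise preservers. Before proving the remaining theorems, we list some classes to which they apply, and examine how sharp they are.

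\begin{example}\hfill
\begin{enumerate}
\item Suppose that all variances $A_{aa}$ are at least $\epsilon_0 > 0$, and that $\lambda_{\max}(A) \leq \Lambda$. Then $d(A) \leq \Lambda/\epsilon_0$ by~\eqref{Echain}. In particular, $d$ is bounded on the covariance matrices of any stationary sequence with bounded spectral density.

\item Suppose that all variances are at least $\epsilon_0$, and that $\sum_b |A_{ab}|^s \leq \Lambda$ for all $a$, where $0 < s \leq 2$. For $s < 1$, this is the weak sparsity condition of Bickel and Levina~\cite{BL}. Since $|B_{ab}|^2 \leq |B_{ab}|^s$, we have $d(A) \leq \Lambda/\epsilon_0^s$.

\item Suppose that the nonzero off-diagonal entries of $A$ lie on the edges of a graph with chromatic number $\chi$. Then $B$ is the Gram matrix of a union of $\chi$ orthonormal families, so $d(A) \leq \lambda_{\max}(B) \leq \chi$.
\end{enumerate}
In each case, all sufficiently large real powers $|x|^\alpha$ preserve positivity, with a threshold independent of the size. By~\cite{BGKP} and Theorem~\ref{Tmain}, so do certain polynomials with a negative coefficient on $[0,1)$.
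\end{example}

The following test matrices consist of two nearly orthogonal clusters. We use them both for a lower bound and in the proof of Theorem~\ref{Tmain}.

\begin{lemma}\label{Lclusters}
Fix an integer $l \geq 1$ and real numbers $t > 0$ and $s$. Let $A_\epsilon$ be the Gram matrix of the $2l+2$ vectors
\[
\sqrt{t} \, (1, \epsilon a), \qquad \sqrt{t} \, (\epsilon(b+s), 1), \qquad a, b \in \{ 0, 1, \dots, l \}.
\]
Suppose that $f$ is $C^l$ near $t$, and that $f[A_\epsilon]$ is defined and positive semidefinite for all small $\epsilon > 0$. Then
\[
\sum_{i=0}^{2l} (-1)^i \binom{2l}{i} f\bigl( t\epsilon(i+s) \bigr) = O(\epsilon^{2l}) \qquad \text{as } \epsilon \to 0^+.
\]
\end{lemma}

\begin{proof}
The vector $c$ with entries $c_a := (-1)^a \binom{l}{a}$ annihilates all polynomials of degree less than $l$. Partition $f[A_\epsilon]$ into blocks $F_{11}, F_{12}, F_{21}, F_{22}$ according to the two clusters. The entries of $F_{11}$ are $f(t + t\epsilon^2 aa')$, and those of $F_{22}$ are $f(t + t\epsilon^2 (b+s)(b'+s))$. By Taylor's theorem at $t$, both $c^T F_{11} c$ and $c^T F_{22} c$ are $O(\epsilon^{2l})$. The displayed sum equals $c^T F_{12} c$, so the Cauchy--Schwarz inequality finishes the proof.
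\end{proof}

\begin{prop}\label{Plower}
Let $\kappa > 2$, and let $0 < \alpha < 2\kappa - 4$ be a non-integer. There is a correlation matrix $B$ with positive entries and $\lambda_{\max}(B) \leq \kappa$ such that $B^{\circ \alpha}$ is not positive semidefinite.
\end{prop}

This can also be deduced from Jain's results on matrices of rank two~\cite{Jain}.

\begin{proof}
Take $l := \lceil \kappa \rceil - 2$ and $s = t = 1$ in Lemma~\ref{Lclusters}. The entries of $A_\epsilon$ are positive, and the largest eigenvalue of its correlation matrix tends to $l + 1 < \kappa$. For $f(x) = x^\alpha$, the sum in the lemma equals $\epsilon^\alpha f^{(2l)}(\xi)$ for some $\xi \geq 1$ independent of $\epsilon$. This is not $O(\epsilon^{2l})$, because $f^{(2l)}(\xi) \neq 0$ and $\alpha < 2l$. So $A_\epsilon^{\circ \alpha}$ fails to be positive semidefinite for arbitrarily small $\epsilon$, and the same holds after normalizing the diagonal.
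\end{proof}

\begin{remark}
Together with Corollary~\ref{Cpowers}, this places the critical exponent of the non-negative correlation matrices of norm at most $\kappa$ between $2\kappa - 4$ and $C\kappa$. With Theorem~\ref{TFH}, it also shows that $C \geq 2$ in Theorem~\ref{Tmain}. The width in Theorem~\ref{Twidth} is optimal up to the factor $2/\tau$, since the $N \times N$ all-ones matrix has factor width $N$ and equals all of its Hadamard powers.
\end{remark}

\subsection{Proof of the Transference Theorem~\ref{Tmain}}

The link between Theorem~\ref{Twidth} and preservers is the following consequence of the Schur product theorem. A related argument, based on chordal completions, appears in~\cite[Lemma~2.1]{BG-graphs}.

\begin{lemma}\label{Lwidth}
If $W$ has factor width at most $r$, and $X$ is a symmetric matrix whose principal submatrices of order at most $r$ are positive semidefinite, then $W \circ X \succeq 0$.
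\end{lemma}

\begin{proof}
Apply the Schur product theorem on the support of each summand of $W$.
\end{proof}

It remains to extract a factor $x^m$ from an arbitrary preserver, at a cost in dimension that is only linear in $m$.

\begin{prop}\label{Pdivide}
Let $I$ be a domain, let $m, r \geq 1$ be integers, and suppose that $f : I \to \R$ preserves positivity on $\bp_n(I)$, where $n \geq 2(m+r+2)$. Then
\[
f(x) = \sum_{j=0}^{m-1} c_j x^j + x^m g(x),
\]
where $c_j \geq 0$ for all $j$, and $g$ preserves positivity on $\bp_r(I)$.
\end{prop}

\begin{proof}
Let $l := m + r$. We claim that $f$ is $C^{l-1}$ on $I \cup \{0\}$, after extending it by continuity if $0 \notin I$, and that
\begin{equation}\label{Eclaim}
f^{(j)} \text{ preserves positivity on } \bp_{l-j}(I \cup \{0\}), \qquad 0 \leq j \leq l-1.
\end{equation}
The proposition then follows from Taylor's formula, with
\[
c_j := \frac{f^{(j)}(0)}{j!}, \qquad g(x) := \int_0^1 \frac{(1-t)^{m-1}}{(m-1)!} f^{(m)}(tx) \, dt.
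\]

First let $I = (0,\rho)$. Here we use only that $f$ preserves positivity in dimension $l+2$. By Theorem~\ref{TBG}(1), $f \in C^{2l}(I)$. Applying Theorem~\ref{TBG}(2) repeatedly, we find that $f^{(j)}$ preserves positivity on $\bp_{l+1-j}(I)$ for $0 \leq j \leq l$. In particular, these derivatives are non-negative. So for $j \leq l-1$, the function $f^{(j)}$ is non-negative and non-decreasing, and has a finite limit at $0$. The claim follows by continuity.

Next let $I = [0,\rho)$, again using only dimension $l+2$. By the previous case, it suffices to show that $f(0) = f(0^+)$. Apply $f$ to the positive semidefinite matrix
\[
t \begin{pmatrix} 2 & 1 & 1 \\ 1 & 1 & 0 \\ 1 & 0 & 1 \end{pmatrix},
\]
and let $t \to 0^+$. The limiting quadratic form takes the values $\pm 2(f(0) - f(0^+))$ at the vectors $(2,-1,-1)$ and $(0,1,-1)$. Both values are non-negative, so they vanish.

Finally let $I = (-\rho,\rho)$, and set $f_\pm(x) := \frac12 (f(x) \pm f(-x))$. For $A \in \bp_{l+2}(I)$, apply $f$ to $\bigl( \begin{smallmatrix} A & -A \\ -A & A \end{smallmatrix} \bigr)$ and test against vectors $(c, \pm c)$. This shows that $f_\pm$ preserve positivity on $\bp_{l+2}(I)$. By the previous cases, $f$ is $C^{2l}$ on $(0,\rho)$, and is $C^{l-1}$ on each of $(-\rho,0]$ and $[0,\rho)$.

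Suppose that the one-sided derivatives of $f$ at $0$ first differ at an order $j$ with $1 \leq j \leq l-1$. Then
\[
f(x) = P(x) + c \max(x,0)^j + o(|x|^j) \qquad \text{as } x \to 0,
\]
where $P$ is a polynomial of degree at most $j$, and $c \neq 0$. Apply Lemma~\ref{Lclusters} with $t \in (0,\rho)$ and $s = 1 - 2l$; this is allowed because $n \geq 2l+2$. Only the term $i = 2l$ has a positive argument, so the sum in the lemma equals $c(t\epsilon)^j + o(\epsilon^j)$. This is not $O(\epsilon^{2l})$, a contradiction. Hence $f$ and $f_\pm$ belong to $C^{l-1}(I)$.

For $j \leq l-1$, each function $f_\pm^{(j)}$ is even or odd, and preserves positivity on $\bp_{l-j}([0,\rho))$. Changing the signs of the coordinates of $u$ either leaves $f_\pm^{(j)}[uu^T]$ unchanged or conjugates it by a diagonal matrix of signs. So $f^{(j)}$ preserves positivity on the matrices of rank at most one in $\bp_{l-j}(I)$.

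We now prove~\eqref{Eclaim} by downward induction on $j$, using the extension argument of FitzGerald--Horn~\cite{FH} and Khare--Tao~\cite{KT}. The case $j = l-1$ was just shown. Let $j < l-1$, $i := l-j$, and $A \in \bp_i(I)$. Let $u$ be the last column of $A$ divided by $\sqrt{A_{ii}}$, with $u := 0$ if $A_{ii} = 0$. Then $W := A - uu^T$ is positive semidefinite, its last row and column vanish, and
\[
f^{(j)}[A] = f^{(j)}[uu^T] + \int_0^1 W \circ f^{(j+1)}[uu^T + tW] \, dt.
\]
The first term is positive semidefinite by the preceding paragraph. So is the integrand, by the induction hypothesis and Lemma~\ref{Lwidth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain} and Corollary~\ref{Cpowers}]
Let $C_{1/2}$ be the constant in Theorem~\ref{Twidth} for $\tau = 1/2$, and set $C := 4C_{1/2} + 16$. Given $A$, choose $p$ with $d(A) = p\kappa$, where $\kappa := \kappa(A^{\circ p})$. Set
\[
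m := 2p \lceil C_{1/2} \kappa \rceil, \qquad r := \lfloor 4\kappa \rfloor.
\]
Then $2(m+r+2) \leq C \, d(A)$. By Theorem~\ref{Twidth} applied to $A^{\circ p}$, the matrix $(|A_{ab}|^m)$ has factor width at most $r$.

In the setting of Theorem~\ref{Tmain}, this matrix is $A^{\circ m}$, and $n \geq 2(m+r+2)$. Proposition~\ref{Pdivide} gives
\[
f[A] = \sum_{j=0}^{m-1} c_j A^{\circ j} + A^{\circ m} \circ g[A].
\]
The sum is positive semidefinite by the Schur product theorem, and so is the last term by Lemma~\ref{Lwidth}.

For the corollary, let $\alpha' \geq C \, d(A) - 1$. Then $(\alpha' - m)/2 \geq r$, and
\[
(|A_{ab}|^{\alpha'}) = (|A_{ab}|^m) \circ (A \circ \overline{A})^{\circ (\alpha' - m)/2}.
\]
This is positive semidefinite by Theorem~\ref{TFH} and Lemma~\ref{Lwidth}. Taking $\alpha' = \alpha$ gives the first assertion. Taking $\alpha' = \alpha - 1$ and forming the Schur product with $A$ gives the second.
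\end{proof}

\subsection{Proof of the dichotomy}

The converse is proved by distributing a fixed-dimension counterexample at random over a large matrix.

\begin{proof}[Proof of Theorem~\ref{Tideal}]
If~(1) holds, then the integers $m$ and $r$ in the preceding proof are bounded on $\cC$. Schur multiplication by a positive semidefinite matrix does not increase factor width, so~(2) follows. Next, (2) implies~(3) with $n = 2(m+r+2)$, by Proposition~\ref{Pdivide} and Lemma~\ref{Lwidth}. Moreover, (3) implies~(4) by Theorem~\ref{TFH}, and it implies~(5) by the existence of polynomial preservers with a negative coefficient~\cite{BGKP}.

Now assume~(4) or~(5), and let $f : [0,\rho) \to \R$ be the given preserver. We claim that there are integers $L, p \geq 1$, a matrix $Y \in \bp_L([0,\rho))$, a vector $y \in \R^L$, and a number $\delta > 0$ such that
\begin{equation}\label{Enegative}
y^T f[xY] \, y \leq -\delta x^p \qquad \text{for all } x \in [0,1].
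\end{equation}
In case~(4), Theorem~\ref{TFH} provides $Y$ and $y$ with $y^T Y^{\circ \alpha} y < 0$, and any integer $p \geq \alpha$ works. In case~(5), let $L := j+1$ and choose $u \in (0,1)^L$ with distinct coordinates. Choose $y$ with $y^T u^{\circ i} = 0$ for $i < j$, and $y^T u^{\circ j} = 1$. By Taylor's theorem,
\[
y^T f[s \, uu^T] \, y = \frac{f^{(j)}(0)}{j!} s^j + O(s^{j+1}) \qquad \text{as } s \to 0^+.
\]
So~\eqref{Enegative} holds with $p := j+1$ and $Y := s_0 uu^T$, for a small $s_0 > 0$.

Let $A \in \cC$ be nonzero, and let $B$ be its correlation matrix. Let $B'$ agree with $B$, except that $B'_{aa} := 0$ when $A_{aa} = 0$. Then $B'$ is the Schur product of $A$ with a positive semidefinite matrix of rank one, so $B' \in \cC$. Assign to the indices $a$ independent labels $\iota(a)$, uniformly distributed in $\{ 1, \dots, L \}$. The random matrix $X$ with entries
\[
X_{ab} := (B'_{ab})^2 \, Y_{\iota(a)\iota(b)}
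\]
always belongs to $\cC([0,\rho))$.

Let $w$ be a non-negative unit vector supported on $\{ a : A_{aa} > 0 \}$, and set $\Gamma := L^{-1} \sum_i y_i^2 |f(Y_{ii})|$. Test $f[X]$ against the vector with entries $w_a y_{\iota(a)}$, and take expectations. By~\eqref{Enegative},
\[
0 \leq \Gamma + \frac{1}{L^2} \sum_{a \neq b} w_a w_b \, y^T f[B_{ab}^2 Y] \, y \leq \Gamma - \frac{\delta}{L^2} \sum_{a \neq b} w_a w_b B_{ab}^{2p}.
\]
The matrix $B^{\circ 2p}$ has non-negative entries, and the indices with $A_{aa} = 0$ contribute only an identity block. It follows that
\[
\lambda_{\max}(B^{\circ 2p}) \leq 1 + L^2 \Gamma/\delta.
\]
By~\eqref{Echain}, $d(A) \leq 2p(1 + L^2\Gamma/\delta)$. This bound does not depend on $A$, so~(1) holds. The argument also shows that the five conditions are equivalent to the uniform boundedness in norm of some Hadamard power of the correlation matrices of $\cC$.
\end{proof}

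\end{document}
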